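\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\Th}{{\bf Theorem.} }
\newcommand{\Lm}{{\bf Lemma.} }
\newcommand{\Co}{{\bf Corollary.} }
\newcommand{\Def}{{\bf Definition.} }
\newcommand{\Pf}{{\bf Proof.} }
\newcommand{\sq}{$\square$}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\bu}{{\bf u}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\bO}{{\mathbb O}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\hgt}{\operatorname{ht}}
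\newcommand{\pd}{\operatorname{pd}}

\begin{document}
\title{Support varieties for baby Verma modules.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction.}
Let $G$ be a reductive group over an algebraically closed field of good
characteristic $p$, with Lie algebra $\fg$ and Borel subalgebra
$\fb=\ft\oplus\fn$. E.Friedlander and B.Parshall attached to each finite
dimensional restricted $\fg$-module $M$ its {\em support variety}
$|\fg|_M\subset\fg$, see \cite{FP} and \ref{def} below. For a weight
$\lambda$ let $R_\lambda$ be the set of roots $\alpha$ such that $p$
divides $\langle\lambda+\rho,\check\alpha\rangle$. The support variety of
the induced module $H^0(\lambda)$ is the closure of a Richardson orbit
$\bO_\lambda$ determined by $R_\lambda$. This was conjectured by
J.C.Jantzen \cite{J1}. It was proved by V.Ostrik \cite{O} for $p$ greater
than the Coxeter number, together with the quantum version, and by
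D.Nakano, B.Parshall and D.Vella \cite{NPV} in general. Simple modules
were treated in \cite{DNP} under the assumption of Lusztig's character
formula.

The subject of this note is the corresponding problem for the {\em baby
Verma modules} $Z(\lambda)$. The support variety of $Z(\lambda)$ lies in
$\overline{\bO}_\lambda\cap\fn$, and it may be reducible. R.Farnsteiner
and G.R\"ohrle \cite{FR} showed that it is equidimensional when the
complexity of $Z(\lambda)$ is $2$. To my knowledge no general description
of it was available, even for $GL_n$ and large $p$.

Choose $h\in\ft$ such that $R_\lambda$ is the set of roots vanishing on
$h$. Our first main result (Theorem \ref{main}) says that
$|\fg|_{Z(\lambda)}$ is the asymptotic cone of the orbit of $h$ under the
Borel subgroup:
$$
|\fg|_{Z(\lambda)}=\overline{B\cdot kh}\cap\fn .
$$
We prove this for all $\lambda$ and all good $p$, in every type except
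$F_4$ and $E_8$. In these two types we obtain less: the right hand side
is contained in the left hand side and has the same dimension.

We use the plan of \cite{O}. There an upper estimate valid on a whole
linkage class is compared with a lower one obtained by counting weights
in a graded resolution. The upper estimate is irreducible, so it suffices
to compare dimensions. In our case dimensions neither select the right
components of $\overline{\bO}_\lambda\cap\fn$ nor exclude smaller ones.
We therefore deform the support variety by means of a central element of
$U(\fg)$ and compare the two estimates on the general fibre, which turns
out to be one $B$-orbit. To return to the special fibre we need the
deformation to be flat. This follows from our second main result (Theorem
\ref{par}), a parity theorem saying that no cancellation occurs in the
count of weights.

As applications we show, outside types $F_4$ and $E_8$, that
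$|\fg|_{Z(\lambda)}$ is always equidimensional and that its components
are orbital varieties. We express the product of the positive roots of
$R_\lambda$ through the classes of these components, and we decide when
the variety is a linear space, see \ref{equi} and \ref{lin}.

Several tools are borrowed. The complexes of Section 3 are those of
D.Eisenbud \cite{E}. Their use for supports goes back to \cite{AB}, and
for Hopf algebras to \cite{NP}. The degeneration of semisimple orbits to
Richardson orbits is due to W.Borho and H.Kraft \cite{BK}. The idea that
a flat degeneration should govern the answer was suggested by the
varieties studied by R.Bezrukavnikov and S.Riche \cite{BR}. Section 4 is
modelled on the ribbon rule of \cite{LLT} and on convolution with
minuscule parity sheaves \cite{JMW}. No theorem of these last three
papers is used.

\section{Preliminaries.}

\subsection{}
Let $k$ be an algebraically closed field of characteristic $p>0$. The
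group $G$ is either $GL_n$, with $p$ arbitrary, or an almost simple simply
connected group not of type $A$, with $p$ good. The case of $SL_n$ follows
from that of $GL_n$, since the two groups have the same baby Verma modules
and the same nilpotent elements.

Fix a maximal torus $T$ and opposite Borel subgroups $B,B^-$ containing it.
Write $\fg=\fn^-\oplus\ft\oplus\fn$, where $\fb=\ft\oplus\fn$ is the Lie
algebra of $B$. The roots of $\fn$ are the positive ones. The symbols
$X,X_+,R,R_+,W$ stand for the weights, dominant weights, roots, positive
roots and Weyl group. Note that $X/\BZ R$ has no $p$-torsion. Choose
$\rho\in X$ with $\langle\rho,\check\alpha\rangle=1$ for all simple
$\alpha$, and put $w\cdot\lambda=w(\lambda+\rho)-\rho$ and
$\hgt(\lambda)=\frac12\sum_{\alpha\in R_+}\langle\lambda,\check\alpha\rangle$.
The differential of a weight is denoted by the same letter.

\subsection{}
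\label{roots}
For $\lambda\in X$ put
$$
R_\lambda=\{\alpha\in R\;|\;\langle\lambda+\rho,\check\alpha\rangle\in p\BZ\},
\qquad n_\lambda=|R_+\setminus R_\lambda| .
$$
Since $p$ is good, $R_\lambda$ is $W$-conjugate to the subsystem $R_J$
spanned by a set $J$ of simple roots, see \cite{J1} 2.7. Let $P_J\supset B$
be the corresponding parabolic subgroup and $\fu_J$ the nilpotent radical
of its Lie algebra. Then $\dim\fu_J=n_\lambda$, and $G\cdot\fu_J$ is the
closure of an orbit $\bO_\lambda$ of dimension $2n_\lambda$.

The simple roots are linearly independent in $\ft^*$, and the coefficients
of any root are smaller than $p$. Hence there is $h\in\ft$ such that
$$
R_\lambda=\{\alpha\in R\;|\;\alpha(h)=0\}.
$$
We call such $h$ {\em adapted} to $\lambda$.

Since $pX\cap\BZ R=p\BZ R$, the stabilizer $W_\lambda\subset W$ of
$\lambda+\rho\in\ft^*$ is the image of the stabilizer of $\lambda+\rho\in X$
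in $W\ltimes p\BZ R$. So it is generated by the reflections $s_\alpha$,
$\alpha\in R_\lambda$. In particular $W_\lambda$ fixes $h$ and $h^{[p]}$.

\subsection{}
\label{cone}
Let $h$ be adapted to $\lambda$. The orbit $B\cdot h\subset h+\fn$ is an
orbit of the unipotent radical of $B$, hence closed. It has dimension
$n_\lambda$, and its tangent space at $h$ is the sum of the root spaces
$\fg_\alpha$, $\alpha\in R_+\setminus R_\lambda$.

\Def {\em The variety $\cA(h)=\overline{B\cdot kh}\cap\fn$ is called the
asymptotic cone of $B\cdot h$.}

For a closed $T$-stable irreducible subvariety $V\subset\fn$ let $J(V)$ be
its class in the $T$-equivariant Chow ring of $\fn$, which is the
symmetric algebra of $X$. If $V$ is smooth at $0$, then $J(V)$ is the
product of the weights of the normal space at $0$.

\Lm {\em All irreducible components $V_1,\ldots,V_r$ of $\cA(h)$ have
dimension $n_\lambda$, and there are integers $m_i>0$ such that}
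$$
\sum_i m_iJ(V_i)=\prod_{\alpha\in R_\lambda\cap R_+}\alpha .
$$

\Pf If $R_\lambda=R$, then $\cA(h)=0$ and the claim is clear. Otherwise
$h\ne0$. The variety $\overline{B\cdot kh}\subset kh\oplus\fn$ is
irreducible of dimension $n_\lambda+1$, so it is flat over the line $kh$.
The fibre over $0$ is supported on $\cA(h)$, and the fibre over $h$ is
$B\cdot h$. As cycles in $\fn$ the two fibres have the same equivariant
class. The second one is smooth at the origin, with normal weights
$R_\lambda\cap R_+$. \sq

\subsection{}
\label{mod}
Put $U=U(\fg)$ and $\xi(x)=x^p-x^{[p]}$ for $x\in\fg$. The elements
$\xi(x)$ are central and primitive, the map $\xi$ is $p$-semilinear and
$G$-equivariant, and $U$ is free over the polynomial algebra $S(\xi(\fg))$.
The quotient $\bu=\bu(\fg)=U/(\xi(\fg))$ is the restricted enveloping
algebra. We set
$$
Z(\lambda)=\bu\otimes_{\bu(\fb)}k_\lambda .
$$
This module carries a compatible action of $B$. For $\mu\in X_+$ let
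$H^0(\mu)=\Ind_{B^-}^Gk_\mu$, let $L(\mu)$ be its socle, and let $V(\mu)$
be the Weyl module. Every simple $\bu$-module is a restriction of some
$L(\mu)$. Let $G_r,B_r$ denote the Frobenius kernels. For a $G$-module $N$
the decomposition into weight spaces reads
\begin{equation}\label{wt}
\Ext^\bullet_\bu(Z(\lambda),N)=\bigoplus_{\nu\in X}
\Ext^\bullet_{B_1T}(k_{\lambda+p\nu},N).
\end{equation}

\subsection{}
\label{centre}
For $z\in U^G$ let $\gamma(z)\in S(\ft)$ be defined by
$z\in\gamma(z)+U\fn$. Then $\gamma$ is an isomorphism of $U^G$ onto the
algebra of polynomials on $\ft^*$ invariant under the dot action of $W$,
see \cite{J2} 9.3. The element $z$ acts on $Z(\lambda)$ by the scalar
$\gamma(z)(\lambda)$, and on $H^0(\mu)$ by $\gamma(z)(\mu)$. So these two
modules have the same central character if and only if $\mu$ lies in
$$
\Omega=X_+\cap(W\cdot\lambda+pX).
$$

\Lm {\em Let $h\ne0$ be adapted to $\lambda$. There is $z\in U^G$,
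$z\notin\xi(\fg)$, such that $\gamma(z)$ vanishes at $\lambda$ and has
differential $h^{[p]}$ there.}

\Pf Put $a=\lambda+\rho\in\ft^*$. Choose a polynomial $\psi$ with
$\psi(a)=1$ which vanishes to second order at the other points of $Wa$.
Replacing it by the product of its $W_\lambda$-translates, we make it
$W_\lambda$-invariant. The polynomial $(h^{[p]}-a(h^{[p]}))\psi$ is
$W_\lambda$-invariant by \ref{roots}. The sum of its translates over
$W/W_\lambda$ is $W$-invariant, vanishes at $a$, and has differential
$h^{[p]}$ at $a$. After the shift by $\rho$ this gives $z$. Adding to $z$
a high power of $z$ does not change the value or the differential, and
makes the filtration degree greater than $p$. \sq

\section{Support varieties and hypersurfaces.}
Here we recall the estimate for a linkage class and describe support
varieties through hypersurfaces in $U$. The latter description makes sense
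for central elements outside $\xi(\fg)$ as well.

\subsection{}
\label{def}
Let $M$ be a finite dimensional $\bu$-module.

\Def {\em The support variety $|\fg|_M$ consists of $0$ and of those
$x\in\fg$ with $x^{[p]}=0$ for which $M$ is not free over $k[x]/(x^p)$.}

By \cite{FP} this agrees with the cohomological definition, and
$\dim|\fg|_M$ is the complexity of $M$.

\subsection{}
\label{est}
We will use the following result of \cite{O} and \cite{NPV} 6.2.1. Only
the inclusion of the left side in the right side is needed.

\Th {\em For $\mu\in\Omega$ we have $|\fg|_{H^0(\mu)}=G\cdot\fu_J$.}

\subsubsection{}
\label{dim}
\Lm {\em $\dim(G\cdot\fu_J\cap\fn)\le n_\lambda$.}

\Pf By the Bruhat decomposition this set is the union over $w\in W$ of the
sets $B\cdot(w\fu_J\cap\fn)$. The subspace $w\fu_J\cap\fn$ is stable under
$B\cap wP_Jw^{-1}$. The codimension of this subgroup in $B$ is the number
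of roots of $w\fu_J$ which are negative. So
$\dim B\cdot(w\fu_J\cap\fn)\le\dim\fu_J$. \sq

\subsection{}
\label{hyp}
\Lm {\em Let $0\ne x\in\fg$ and $H=U/(\xi(x))$. Let $M,N$ be finite
dimensional $\bu$-modules.}

(i) {\em $x\in|\fg|_M$ if and only if $\pd_HM=\infty$. This holds for any
finite dimensional restricted Lie algebra.}

(ii) {\em If $\Ext^n_H(M,N)\ne0$ for infinitely many $n$, then
$x\in|\fg|_M\cap|\fg|_N$.}

(iii) {\em If $x\in|\fg|_M$, then there is a simple $\bu$-module $L$ with
$\Ext^n_H(M,L)\ne0$ for infinitely many $n$.}

\Pf (i) Let $\fc$ be the abelian restricted subalgebra generated by $x$,
and $H'=U(\fc)/(\xi(x))$. Both $H$ and $H'$ are Hopf algebras, and $H$ is
free over $H'$. Tensor the relative Koszul resolution
$U\otimes_{U(\fc)}\Lambda^\bullet(\fg/\fc)\to k$ with $M$. We get a finite
resolution of $M$ by the modules
$H\otimes_{H'}(\Lambda^i(\fg/\fc)\otimes M)$. Therefore $\pd_HM$ is finite
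if and only if $\pd_{H'}M$ is finite. If $x^{[p]}\ne0$, the polynomial
$x^p-x^{[p]}\in S(\fc)$ has nowhere vanishing differential, so $H'$ is
regular. If $x^{[p]}=0$, then $H'=k[x]/(x^p)$. This proves (i).

(ii) If $x\notin|\fg|_M$ or $x\notin|\fg|_N$, then
$x\notin|\fg|_{N^*\otimes M}$. Apply (i) to
$\Ext^\bullet_H(M,N)=\Ext^\bullet_H(N^*\otimes M,k)$.

(iii) The algebra $H$ is finite over the image of $S(\xi(\fg))$, and $M$ is
supported at the origin. Localizing there, we get a semilocal Noetherian
algebra whose simple modules are the simple $\bu$-modules. These detect
projective dimension. \sq

\subsection{}
\label{eis}
Let $\fa$ be a finite dimensional subspace of the centre of $U$ which
annihilates two finite dimensional $U$-modules $M,N$. Grade the algebra
$k[\fa]$ of polynomial functions on $\fa$ by putting the linear forms in
degree $2$. The next Lemma is \cite{E} 7.1--7.2. It is stated there for
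commutative rings, so we recall the argument.

\Lm {\em There is a dg $k[\fa]$-module $C$, free of finite rank as a
graded module, such that
$$
H^\bullet(C\otimes_{k[\fa]}k[\fa'])=\Ext^\bullet_{U/(\fa')}(M,N)
$$
for each subspace $\fa'\subset\fa$ spanned by a regular sequence. If $M,N$
and $\fa$ are $X$-graded, then $C$ can be chosen $X$-graded, compatibly
with this equality for graded $\fa'$.}

\Pf Let $F=U\otimes\Lambda^\bullet(\fg)\otimes M$ be the standard free
resolution of $M$, with differential $D_0$. Let $\omega\in\fa^*\otimes\fa$
be the canonical element. We construct
$D_j\in k[\fa]^{2j}\otimes\End^{1-2j}_U(F)$ such that $D=\sum D_j$
satisfies $D^2=\omega$. The term $D_1$ exists because the elements of
$\fa$ act on $F$ by null-homotopic maps. For $j\ge2$ the obstruction
$\sum_{0<i<j}D_iD_{j-i}$ is a cocycle, since $\omega$ is central. It is a
coboundary because $\End_U(F)$ has no cohomology in negative degrees.

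Put $C=k[\fa]\otimes\Hom_U(F,N)$ with the differential induced by $D$. Its
square is zero because $\fa N=0$. Let $k[\fa']^*$ be the graded dual of
$k[\fa']$. Then $D$ makes $k[\fa']^*\otimes F/\fa'F$ a complex of free
$U/(\fa')$-modules. Filter it by the degree in $k[\fa']^*$. The first page
of the spectral sequence is
$$
k[\fa']^*\otimes\Tor^U_\bullet(U/(\fa'),M)
=k[\fa']^*\otimes\Lambda^\bullet(\fa')\otimes M
$$
with the Koszul differential. So this complex resolves $M$. Applying
$\Hom(-,N)$ to it gives $C\otimes_{k[\fa]}k[\fa']$. All choices can be made
homogeneous. \sq

\subsection{}
\label{sigma}
Let $\Sigma(M,N)\subset\fa$ be the support of the finitely generated graded
$k[\fa]$-module $H^\bullet(C)$. It is a closed cone, possibly empty.

\Lm {\em A nonzero $f\in\fa$ lies in $\Sigma(M,N)$ if and only if
$\Ext^n_{U/(f)}(M,N)\ne0$ for infinitely many $n$.}

\Pf A $\BZ/2$-graded complex of finite free modules over a regular local
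ring is acyclic if and only if its fibre at the closed point is acyclic.
Indeed, it is the sum of a contractible complex and a minimal one, and an
acyclic minimal one is zero since the global dimension is finite.

Thus $f\in\Sigma(M,N)$ if and only if the fibre of $C$ at $f$ is not
acyclic. This depends only on the restriction of $C$ to the line $kf$.
Since $U$ is a domain, Lemma \ref{eis} applies to this line. So the
condition says that the finitely generated graded $k[kf]$-module
$\Ext^\bullet_{U/(f)}(M,N)$ is not torsion. \sq

\section{Parity of cohomology.}
\subsection{}
\label{par}
For $\nu\in X$ put
$$
d(\nu)=\sum_{\alpha\in R_+}
\left\lfloor\frac{\langle\nu+\rho,\check\alpha\rangle}{p}\right\rfloor .
$$
Thus $d(\nu+p\eta)=d(\nu)+2\hgt(\eta)$. The rest of the section is taken
up by the following statement.

\Th {\em Suppose that $G$ is not of type $G_2$, $F_4$ or $E_8$. Let
$\lambda\in X$ and $\mu\in X_+$. Then
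$\Ext^i_{B_1T}(k_\lambda,H^0(\mu))=0$ unless
$i\equiv d(\lambda)+d(\mu)\pmod 2$.}

The assumption on $G$ provides a simple module $V$ with minuscule highest
weight on which $\fg$ acts faithfully. For $GL_n$ take the natural module.
In the other cases $\fg$ is simple, so any nontrivial minuscule module will
do. All weights $\eta$ of $V$ and $V^*$ satisfy
$|\langle\eta,\check\alpha\rangle|\le1$ for $\alpha\in R$. A {\em word}
will mean a module $V^{\otimes a}\otimes(V^*)^{\otimes b}$. The weights of
a word lie in one coset of $\BZ R$.

\subsection{}
\label{bott}
We work in the bounded derived category of finite dimensional $G$-modules.
Let $\cE$ be the smallest class of objects which is closed under
extensions and contains $0$ and all $H^0(\mu)[-i]$ with
$i\equiv d(\mu)\pmod2$. It is stable under even shifts. By \cite{J}
II.4.13, for $K\in\cE$ and $\kappa\in X_+$ we have
\begin{equation}\label{even}
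\Hom(V(\kappa),K[j])=0\quad\mbox{unless}\quad j\equiv d(\kappa)\pmod2 .
\end{equation}
Put $E(\nu)=R\Ind_{B^-}^Gk_\nu$.

\Lm {\em If $\langle\nu+\rho,\check\alpha\rangle>-p$ for all
$\alpha\in R_+$, then $E(\nu)[-d(\nu)]\in\cE$.}

\Pf We use induction on the number of $\alpha\in R_+$ with
$\langle\nu+\rho,\check\alpha\rangle<0$. If there are none, then either
$\nu\in X_+$ and $E(\nu)=H^0(\nu)$ by Kempf's theorem, or $E(\nu)=0$.

Otherwise choose a simple $\alpha$ with
$-p<\langle\nu+\rho,\check\alpha\rangle<0$. In this range Bott's theorem
holds for the minimal parabolic subgroup of $\alpha$, see \cite{J}
II.5.2--5.4. Hence $E(\nu)\simeq E(s_\alpha\cdot\nu)[-1]$. The reflection
$s_\alpha$ permutes $R_+\setminus\{\alpha\}$. So $s_\alpha\cdot\nu$
satisfies the assumption with one negative pairing fewer, and
$d(s_\alpha\cdot\nu)=d(\nu)+1$. \sq

\subsection{}
\label{word}
We write $Y^{(r)}$ for the $r$-th Frobenius twist of $Y$.

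\Lm {\em Let $Y$ be a word, $\nu$ a weight of $Y$, and $K\in\cE$. Then
$(K\otimes Y^{(1)})[-2\hgt(\nu)]\in\cE$.}

\Pf The parity of $2\hgt(\nu)$ does not depend on $\nu$. We may assume that
$Y$ is $V$ or $V^*$ and that $K=H^0(\mu)[-d(\mu)]$. By the tensor identity
$H^0(\mu)\otimes Y^{(1)}$ is an iterated extension of the objects
$E(\mu+p\eta)$, where $\eta$ runs over the weights of $Y$. For
$\alpha\in R_+$ we have $\langle\mu+p\eta+\rho,\check\alpha\rangle\ge1-p$.
Now apply Lemma \ref{bott}. \sq

\subsection{}
\label{inj}
For a $B$-module $Y$ and $c\ge0$ let $Y_{\ge-c}$ be the sum of the weight
spaces of height at least $-c$. It is a $B$-submodule. Let $I=\Ind_T^Bk$ be
the injective hull of the trivial $B$-module.

\Lm {\em Let $c\ge0$ and $\lambda\in X$. There are a word $Y$ and a weight
$\nu$ of $Y$ such that $\lambda+p\nu\in X_+$ and $I_{\ge-c}$ is a direct
summand of the $B$-module $(Y\otimes k_{-\nu})_{\ge-c}$.}

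\Pf Take $r$ large, and let $St$ be the Steinberg module with highest
weight $(p^r-1)\rho$. The map $G_r\to GL(V)$ is a closed immersion, because
it is injective on Lie algebras. So $k[G_r]$ is spanned by matrix
coefficients of words, and $St$ is a $G_r$-composition factor of some word
$Y$. Since $St$ is a block of $G_r$ by itself, the $G$-module $Y$ has a
direct summand $St\otimes Y_1^{(r)}$ with $Y_1\ne0$, see \cite{J} II.10.5.

Let $\nu_1$ be a weight of $Y_1$ of maximal height. It is dominant. Put
$\nu=(p^r-1)\rho+p^r\nu_1$. For large $r$ we have $\lambda+p\nu\in X_+$ and
$p^r>c$.

The weights of $Y_1$ lie in one coset of $\BZ R$, so their heights differ
by integers. Hence only the weight spaces of $Y_1$ of maximal height
contribute to $(St\otimes Y_1^{(r)}\otimes k_{-\nu})_{\ge-c}$. Each of them
is a $B$-submodule of $Y_1$. So this truncation has a direct summand
$St'_{\ge-c}$, where $St'=St\otimes k_{-(p^r-1)\rho}$.

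The $B$-socle of $St'$ is trivial and one-dimensional, so $St'$ embeds in
$I$. The characters of $St'$ and $I$ are
$$
\prod_{\alpha\in R_+}\frac{1-e^{-p^r\alpha}}{1-e^{-\alpha}}
\qquad\mbox{and}\qquad\prod_{\alpha\in R_+}\frac1{1-e^{-\alpha}} .
$$
They agree in heights greater than $-p^r$. Thus $St'_{\ge-c}=I_{\ge-c}$. \sq

\subsection{}
{\bf Proof of the Theorem.} Put $N=H^0(\mu)$. We have
$I^{(1)}=\Ind_{B_1T}^Bk$, and this induction functor is exact. So
$$
\Ext^i_{B_1T}(k_\lambda,N)=\Ext^i_B(k_\lambda,N\otimes I^{(1)}).
$$
Recall that $\Ext^\bullet_B(k_\lambda,k_\eta)=0$ unless $\eta-\lambda$ is a
sum of positive roots, see \cite{J} II.4.10. Choose $c\ge0$ with
$pc\ge\hgt(\mu-\lambda)$. Then for any $B$-module $Q$ the group
$\Ext^i_B(k_\lambda,N\otimes Q^{(1)})$ does not change when $Q$ is replaced
by $Q_{\ge-c}$. By Lemma \ref{inj}, $\Ext^i_{B_1T}(k_\lambda,N)$ is a
direct summand of
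$$
\Ext^i_B(k_{\lambda+p\nu},N\otimes Y^{(1)})
=\Ext^i_G(V(\lambda+p\nu),N\otimes Y^{(1)}).
$$
The last equality follows from Kempf's theorem, as $\lambda+p\nu$ is
dominant. By Lemma \ref{word} and (\ref{even}) this group vanishes unless
$$
i+d(\mu)+2\hgt(\nu)\equiv d(\lambda+p\nu)=d(\lambda)+2\hgt(\nu)\pmod2 .
$$
This is the required congruence. \sq

\section{Computation of the support variety.}
\subsection{}
\label{main}
\Th {\em Let $\lambda\in X$ and let $h\in\ft$ be adapted to $\lambda$.}

(i) {\em We have $\cA(h)\subset|\fg|_{Z(\lambda)}$, and both varieties have
dimension $n_\lambda$.}

(ii) {\em If $G$ is not of type $F_4$ or $E_8$, then
$|\fg|_{Z(\lambda)}=\cA(h)$.}

The proof occupies this section. We begin with a reduction to induced
modules.

\subsection{}
\label{test}
\Lm {\em Let $0\ne x\in|\fg|_{Z(\lambda)}$. There is $\mu\in\Omega$ such
that $\Ext^n_{U/(\xi(x))}(Z(\lambda),H^0(\mu))\ne0$ for infinitely many
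$n$. In particular $x\in G\cdot\fu_J$.}

\Pf By Lemma \ref{hyp} (iii) some $L(\mu)$ has this property in place of
$H^0(\mu)$. Take $\mu$ minimal. The other composition factors of $H^0(\mu)$
have smaller highest weights, so $H^0(\mu)$ has the property too. The
algebra $U^G$ acts on the Ext groups through either argument, whence
$\mu\in\Omega$. The last assertion follows from Lemma \ref{hyp} (ii) and
Theorem \ref{est}. \sq

If $R_\lambda=R$, then $\fu_J=0$ and Theorem \ref{main} follows. From now
on $R_\lambda\ne R$, so $h\ne0$. Fix $z$ as in Lemma \ref{centre} and put
$$
\fa=\xi(\fg)\oplus kz .
$$
This space annihilates $Z(\lambda)$ and all $H^0(\mu)$, $\mu\in\Omega$.

\subsection{}
\label{fin}
\Lm {\em Let $f=\xi(x)+s^pz$, where $x\in\fg$ and $s\in k$. If
$x\notin sh+\fn$, then $Z(\lambda)$ has finite projective dimension over
$U/(f)$.}

\Pf Put $\tilde M=U/U\fn$ and $Q=S(\xi(\fn^-))\otimes S(\ft)$. The
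polynomial algebra $Q$ acts on $\tilde M$ by right multiplication. This
action commutes with $U$, and $\tilde M$ is free over $Q$ by the PBW
theorem. We have $Z(\lambda)=\tilde M/\fm\tilde M$, where $\fm\subset Q$ is
the maximal ideal of the point $(0,\lambda)$.

Write $x=x_-+x_0+x_+$ according to $\fg=\fn^-\oplus\ft\oplus\fn$. Then $f$
acts on $\tilde M$ as
$$
\bar f=\xi(x_-)+\xi(x_0)+s^p\gamma(z)\in\fm .
$$
The class of $\bar f$ in $\fm/\fm^2=\xi(\fn^-)\oplus\ft$ is
$\xi(x_-)+(sh-x_0)^{[p]}$. It is nonzero by assumption. So $Q/(\bar f)$ is
regular at $\fm$, and $Q/\fm$ has a finite resolution by finitely generated
projective $Q/(\bar f)$-modules. Tensoring it with $\tilde M/f\tilde M$, we
resolve $Z(\lambda)$ by direct summands of sums of copies of
$\tilde M/f\tilde M$.

Finally, $\tilde M$ has the finite free resolution
$U\otimes\Lambda^\bullet(\fn)$, and $f$ acts on $\tilde M$ injectively.
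Reducing this resolution modulo $f$, we see that $\tilde M/f\tilde M$ has
finite projective dimension over $U/(f)$. \sq

{\em Remark.} For $s=0$ the Lemma and Lemma \ref{hyp} (i) give the known
inclusion $|\fg|_{Z(\lambda)}\subset\fn$. Combining it with Lemmas
\ref{test} and \ref{dim}, we get $\dim|\fg|_{Z(\lambda)}\le n_\lambda$.

\subsection{}
\label{fam}
For $\mu\in\Omega$ let $C_\mu$ be the $X$-graded complex of Lemma \ref{eis}
for the pair $Z(\lambda),H^0(\mu)$. By Lemmas \ref{sigma} and \ref{fin} the
support of its cohomology lies in the image of the map
$$
kh\oplus\fn\to\fa,\qquad sh+y\mapsto\xi(sh+y)+s^pz .
$$
This map is a $B$-equivariant homeomorphism onto a linear subspace of
$\fa$. So we regard the support as a closed cone
$\Sigma_\mu\subset kh\oplus\fn$. It is $B$-stable by Lemma \ref{sigma},
because $B$ acts compatibly on both modules and fixes $z$.

By Lemmas \ref{hyp} (ii), \ref{sigma} and \ref{test} we have
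\begin{equation}\label{union}
|\fg|_{Z(\lambda)}=\{0\}\cup\bigcup_{\mu\in\Omega}(\Sigma_\mu\cap\fn).
\end{equation}

\Lm {\em The set $\Sigma_\mu\cap(h+\fn)$ is either empty or equal to
$B\cdot h$.}

\Pf By (\ref{union}) and Remark \ref{fin} we have
$\dim(\Sigma_\mu\cap\fn)\le n_\lambda$. Every component of the cone
$\Sigma_\mu$ meets the hyperplane $\fn$. So $\dim\Sigma_\mu\le n_\lambda+1$
and $\dim(\Sigma_\mu\cap(h+\fn))\le n_\lambda$.

Let $\Sigma'$ be an irreducible component of $\Sigma_\mu\cap(h+\fn)$. It is
closed and $B$-stable. A regular dominant cocharacter of $T$ contracts
$h+\fn$ to $h$, so $h\in\Sigma'$. Thus $\Sigma'$ contains $B\cdot h$, which
is closed of dimension $n_\lambda$. Hence $\Sigma'=B\cdot h$. \sq

\subsection{}
\label{flat}
Let $\tau$ be the linear form on $\fa$ with kernel $\xi(\fg)$ and
$\tau(z)=1$. It has degree $2$ and weight $0$. On $\Sigma_\mu$ its zero
locus is $\Sigma_\mu\cap\fn$. By Lemma \ref{eis},
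$$
H^\bullet(C_\mu/\tau C_\mu)=\Ext^\bullet_\bu(Z(\lambda),H^0(\mu)).
$$

\Lm {\em Let $C'$ be a weight component of $C_\mu$. Suppose that
$H^\bullet(C'/\tau C')$ is concentrated in degrees of one parity. Then
$\tau$ acts injectively on $H^\bullet(C')$.}

\Pf Consider the exact sequence
$$
H^{n-1}(C'/\tau C')\to H^{n-2}(C')\stackrel{\tau}{\to}H^n(C')
\to H^n(C'/\tau C').
$$
Say that $H^n(C'/\tau C')=0$ for odd $n$; the other case is the same. Then
$\tau$ is surjective on the odd part of $H^\bullet(C')$. The grading is
bounded below, so this part is zero. For even $n$ the first term of the
sequence vanishes, so $\tau$ is injective on the even part. \sq

\subsection{}
{\bf Proof of (i).} Choose a dominant $\mu\in\lambda+pX$. By (\ref{wt}) one
of the weight components of $H^\bullet(C_\mu/\tau C_\mu)$ is
$\Ext^\bullet_{B_1T}(k_\mu,H^0(\mu))$. Since $\mu$ is the highest weight of
$H^0(\mu)$, this component is one-dimensional and lies in degree $0$.

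By Lemma \ref{flat} the corresponding weight component of $H^\bullet(C_\mu)$
is nonzero and has no $\tau$-torsion. So $\Sigma_\mu$ is not contained in
$\fn$. By Lemma \ref{fam} it contains $B\cdot h$, and therefore
$\overline{B\cdot kh}$. Now (\ref{union}) gives
$\cA(h)\subset|\fg|_{Z(\lambda)}$. The dimensions are equal to $n_\lambda$
by Lemma \ref{cone} and Remark \ref{fin}. \sq

\subsection{}
{\bf Proof of (ii).} Suppose first that $G$ is not of type $G_2$. Let
$\mu\in\Omega$. By (\ref{wt}) and Theorem \ref{par}, Lemma \ref{flat}
applies to every weight component of $C_\mu$. Thus $\tau$ is not a zero
divisor on $H^\bullet(C_\mu)$. Minimal primes of a finitely generated
module are associated primes, so no irreducible component of $\Sigma_\mu$
lies in $\fn$. By Lemma \ref{fam} the cone $\Sigma_\mu$ is either empty or
equal to $\overline{B\cdot kh}$. It remains to apply (\ref{union}).

Now let $G$ be of type $G_2$, with simple roots $\alpha_1,\alpha_2$. If
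$R_\lambda$ is empty, then $\cA(h)=\fn$ and we are done by (i) and Remark
\ref{fin}. So let $R_\lambda=\{\pm\alpha\}$, $\alpha\in R_+$. Let
$\fu_i\subset\fn$ be the hyperplane on which the $\alpha_i$-coordinate
vanishes. The variety $G\cdot\fu_J$ has no regular nilpotent elements, so
$|\fg|_{Z(\lambda)}\subset\fu_1\cup\fu_2$. We have $J(\fu_i)=\alpha_i$. If
$\alpha$ is not simple, Lemma \ref{cone} forces $\cA(h)=\fu_1\cup\fu_2$,
and we are done by (i).

If $\alpha=\alpha_i$, then $\cA(h)=\fu_i$. Let $\fp$ be the minimal
parabolic subalgebra with nilpotent radical $\fu_i$, and $\fu_i^-$ the
opposite radical. We have $Z(\lambda)=\bu\otimes_{\bu(\fp)}M$, where $M$ is
inflated from a Steinberg module of the Levi subalgebra. Any
$x\in\fn\setminus\fu_i$ acts on $M$ by one Jordan block of size $p$. By
Lemma \ref{hyp} (i), $M$ has finite projective dimension over
$U(\fp)/(\xi(x))$. So $U\otimes_{U(\fp)}M$ has finite projective dimension
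over $U/(\xi(x))$. The same is true of $Z(\lambda)$, which is its quotient
by a regular sequence of central elements, namely a basis of
$\xi(\fu_i^-)$. Thus $x\notin|\fg|_{Z(\lambda)}$. \sq

{\em Remark.} For $F_4$ and $E_8$ the only missing ingredient is Theorem
\ref{par}. Our proof of it needs a minuscule weight.

\section{Applications.}
In this section $G$ is not of type $F_4$ or $E_8$.

\subsection{}
\label{equi}
An {\em orbital variety} of a nilpotent orbit $\bO$ is the closure of an
irreducible component of $\bO\cap\fn$.

\Co {\em The variety $|\fg|_{Z(\lambda)}$ depends only on $R_\lambda$. It is
equidimensional of dimension $n_\lambda$. Its components $V_1,\ldots,V_r$
are orbital varieties of $\bO_\lambda$, and for some integers $m_i>0$}
$$
\prod_{\alpha\in R_\lambda\cap R_+}\alpha=\sum_im_iJ(V_i).
$$

\Pf In view of Theorem \ref{main} and Lemma \ref{cone} we only have to show
that $V_i$ is an orbital variety of $\bO_\lambda$. For every nilpotent orbit
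$\bO$ the set $\bO\cap\fn$ has pure dimension $\frac12\dim\bO$, see
\cite{J3} 10.11. Now $V_i\subset\overline{\bO}_\lambda\cap\fn$ and
$\dim V_i=\frac12\dim\bO_\lambda$. So the generic point of $V_i$ lies in
$\bO_\lambda$, and the claim follows. \sq

{\em Remark.} Over the complex numbers the classes of the orbital varieties
of one orbit are Joseph's polynomials, and they are linearly independent
\cite{Jo}, \cite{H}. Whenever this independence holds, the identity above
gives the list of components of $|\fg|_{Z(\lambda)}$.

\subsection{}
\label{lin}
\Co {\em The variety $|\fg|_{Z(\lambda)}$ is a linear subspace if and only
if $R_\lambda=R_J$ for a set $J$ of simple roots. In this case it equals
$\fu_J$.}

\Pf If $R_\lambda=R_J$, then $B\cdot h=h+\fu_J$ and $\cA(h)=\fu_J$.
Conversely, let the variety be a linear subspace $V$. It is $B$-stable, and
$J(V)$ is the product of the positive roots not occurring in $V$. By
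Corollary \ref{equi} and unique factorization these roots form the set
$R_\lambda\cap R_+$. Since $V$ is an ideal of $\fb$ and $p$ is good, this
set contains, with any root, all simple roots in its support. As
$R_\lambda$ is the intersection of $R$ with a subspace, it is spanned by
simple roots. \sq

\subsection{}
{\em Examples.} Let $G=GL_n$, with $B$ upper triangular and $p$ arbitrary.

(i) Let $1<i<n$. Suppose that all coordinates of $\lambda+\rho$ except the
$i$-th are congruent modulo $p$, and that the $i$-th one has a different
residue. Then $\bO_\lambda$ is the orbit of nilpotent matrices of rank one,
and we can take for $h$ the matrix unit $E_{ii}$. The variety
$\overline{B\cdot kh}$ consists of the matrices of rank at most one
supported in the rows $\le i$ and the columns $\ge i$. So
$|\fg|_{Z(\lambda)}$ has two components, given by the vanishing of the
$i$-th row and of the $i$-th column. These are two of the $n-1$ orbital
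varieties of $\bO_\lambda$.

(ii) Let $n=4$ and $\lambda+\rho\equiv(a,b,b,a)\pmod p$ with $a\not\equiv b$.
Take $h=\operatorname{diag}(1,0,0,1)$. The orbit $B\cdot h$ is the set of
idempotents in $h+\fn$. It is given by $x_{23}=0$ and
$x_{14}+x_{12}x_{24}+x_{13}x_{34}=0$. Hence
$$
|\fg|_{Z(\lambda)}=\{x\in\fn\;|\;x_{23}=0,\ x_{12}x_{24}+x_{13}x_{34}=0\}.
$$
This variety is irreducible but not linear.

\end{document}
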